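\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[On maximally positive systems]{On maximally positive polynomial systems
and their affine relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sparse polynomial system is maximally positive if it attains Kushnirenko's
bound with positive solutions. Bihan conjectured that the support of such a
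system has a basis of affine relations with coefficients of absolute value at
most two. We disprove this conjecture in every dimension $n\geq 3$. We also
show that the Newton polytope need not be normal. But we prove that the
conjecture becomes true if two is replaced by $O(n^2\log N)$, where $N$ is the
number of monomials, even if the solutions are only assumed to be real. For
every fixed codimension $N-n-1\geq 2$, the optimal bound has order exactly $n$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

In this article, we study the supports $W\subseteq\Z^n$ for which all the
solutions predicted by Kushnirenko's theorem \cite{Kushnirenko} can be real, or
even positive. The main source of examples is combinatorial patchworking.
Sturmfels \cite{Sturmfels} showed that all the solutions can be real if $W$ has
a regular unimodular triangulation. If the triangulation is also balanced, they
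can all be positive \cite{BSp}, \cite{BSS}. Systems of this last kind are
called \emph{maximally positive}.

Much less is known about necessary conditions. Bihan \cite{Bihan} classified
the circuits that support a maximally positive system, and found that the
coefficients of their primitive affine relation have absolute value at most
two. He conjectured that the support of any maximally positive system has a
basis of affine relations with the same property. The families constructed in
\cite{BSp} were presented as further evidence.

We show that the conjecture fails as soon as the support has one more point
than a circuit. In dimension $n$, there is a maximally positive system with
$n+3$ monomials such that every basis of relations has a coefficient of absolute
value at least $(2n+1)/3$ (Theorem~\ref{teo:counterexample}). The same
construction gives maximally positive systems whose Newton polytope is not
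normal, so it has no unimodular triangulation (Theorem~\ref{teo:notnormal}).

However, the principle behind the conjecture is correct: many real solutions
force short relations. Suppose that $W$ has $N=n+k+1$ points and that all the
solutions can be real. We prove that the lattice of relations is generated by
vectors with coefficients at most $4(n+1)^2\ln(8N)$ in absolute value, and that
there are $k$ independent relations with coefficients at most $2k^{3/2}(n+1)$
(Theorem~\ref{teo:upper}). Hence, for each fixed $k\geq 2$, the correct bound
in Bihan's problem has order $n$.

For comparison, the number of nondegenerate positive solutions of any system is
at most $\frac32\,2^{\binom k2}n^k$ for $n\geq 2$. This is the recent refinement
\cite{WangWang} of the bounds in \cite{Khovanskii}, \cite{BihanSottile}. For a
maximally positive system it bounds the volume, and so the size of the
relations, but by a quantity exponential in $k^2$. Our bound on the relations
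is logarithmic in $k$. As an application of the method, we also remove the
factor $2^{\binom k2}$ for these systems: they have at most $(2n+2)^{2k}$
solutions.

The paper is organized as follows. Section~\ref{sec:preliminaries} fixes the
notation and states the conjecture. Section~\ref{sec:examples} contains the
counterexamples. In Section~\ref{sec:bounds} we bound the number of real
solutions by the volume of a lifting of the support, and we deduce the upper
bounds.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $W\subseteq\Z^n$ is a set of $N=n+k+1$ points that affinely spans
$\R^n$. We assume that its \textbf{codimension} $k$ is positive. We write
$\Vol(W)$ for $n!$ times the Euclidean volume of $\conv(W)$. A \textbf{system
supported on} $W$ is a system of $n$ real equations
\[f_i(x)=\sum_{w\in W}a_{iw}x^w=0,\quad 1\leq i\leq n.\]
Solutions are always taken in the torus $(\C^*)^n$. A solution is
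\textbf{nondegenerate} if the Jacobian does not vanish at it, and
\textbf{positive} if it belongs to $\R_{>0}^n$. We will use the following case
of the Bernstein--Kushnirenko theorem.

\begin{theorem}[\cite{Bernstein}, \cite{Kushnirenko}]\label{teo:BK}
Let $m_1,\ldots,m_n$ be positive integers, and let $g_i$ be a Laurent polynomial
with exponents in $m_i\conv(W)$. Then $g_1=\ldots=g_n=0$ has at most
$m_1\cdots m_n\Vol(W)$ isolated solutions. A generic system supported on $W$ has
exactly $\Vol(W)$ solutions.
\end{theorem}

\begin{definition}
Let $\rho(W)$ be the maximal number of nondegenerate real solutions of a system
supported on $W$, and let
\[\theta(W)=\rho(W)/\Vol(W)\in(0,1].\]
We say that $W$ is \textbf{maximally real} if $\theta(W)=1$. We say that $W$ is
\textbf{maximally positive} if some system supported on $W$ has $\Vol(W)$
nondegenerate positive solutions.
\end{definition}

\begin{definition}
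The \textbf{lattice of affine relations} of $W$ is
\[\Lambda=\Big\{c\in\Z^W\ \Big|\ \sum_w c_w=0,\ \sum_w c_w w=0\Big\}.\]
It has rank $k$. The \textbf{height} $H(W)$ is the least $H$ such that $\Lambda$
contains $k$ linearly independent vectors $c$ with $\|c\|_\infty\leq H$.
\end{definition}

\begin{conjecture}[Bihan \cite{Bihan}, see also \cite{BSp}]\label{conj}
If $W$ is maximally positive, then $H(W)\leq 2$.
\end{conjecture}

One may also ask for a basis over $\Z$. That statement is stronger, so a
counterexample to Conjecture~\ref{conj} refutes both.

\begin{remark}\label{rem:dual}
Let $E\subseteq\R^W$ be the linear span of $\Lambda$. We regard the vectors of
$\R^W$ as functions on $W$. Then $E^\perp$ is the space of restrictions of real
affine functions. Since $\Z^W/\Lambda$ has no torsion, every homomorphism
$\Lambda\rightarrow\Z$ extends to $\Z^W$. Hence, the dual lattice
$\Lambda^*\subseteq E$ is the orthogonal projection of $\Z^W$. In particular,
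every nonzero element of $\Lambda^*$ can be written as $h-\ell$, where
$h:W\rightarrow\Z$ is not affine and $\ell$ is a real affine function.
\end{remark}

We say that $W$ is \textbf{primitive} if the differences of its points generate
the group $\Z^n$.

\begin{lemma}\label{lem:primitive}
A maximally positive set is primitive.
\end{lemma}
\begin{proof}
If $W$ is not primitive, there is an element $\zeta\neq 1$ of finite order in
$(\C^*)^n$ such that $\zeta^w$ does not depend on $w\in W$. The product of
$\zeta$ and a nondegenerate positive solution is a nondegenerate solution that is
not positive. By Theorem~\ref{teo:BK}, there are fewer than $\Vol(W)$
nondegenerate positive solutions.
\end{proof}

\section{Maximally Positive Supports of Large Height}\label{sec:examples}

We start with the definition of the supports.

\begin{definition}
Let $r\geq 1$, $s\geq 0$ and $n=r+s$. Take variables $z,y_2,\ldots,y_n$ and
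denote by $y_1$ the Laurent monomial determined by
\begin{equation}\label{eq:monomial}
y_1\cdots y_r=z^{2r+1}\,y_{r+1}\cdots y_n.
\end{equation}
We define $W_{r,s}\subseteq\Z^n$ as the set of exponents of the $n+3$ monomials
\[1,\ z,\ z^2,\ y_1,\ \ldots,\ y_n.\]
We write $w_i$ for the exponent of $y_i$.
\end{definition}

These sets are near circuits in the sense of Bertrand, Bihan and Sottile
\cite{BBS}, who studied the real solutions of such systems. The reduction to one
variable used below is theirs. We then separate the roots by their order in a
small parameter and keep track of signs, as in real tropical geometry, cf.\
\cite{Tabera}. The point is to choose the equations so that at most one of the
$y_i$ can have the wrong sign.

\begin{proposition}\label{prop:maxpos}
The set $W_{r,s}$ is maximally positive and $\Vol(W_{r,s})=2n+1$.
\end{proposition}
\begin{proof}
By Gauss elimination, a generic system supported on $W_{r,s}$ is equivalent to
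\begin{equation}\label{eq:system}
y_i=p_i(z),\quad 1\leq i\leq n,
\end{equation}
where the $p_i$ are nonzero polynomials of degree at most two. By
\eqref{eq:monomial}, the solutions of \eqref{eq:system} correspond to the roots
of
\[G=p_1\cdots p_r-z^{2r+1}p_{r+1}\cdots p_n\]
at which $z\,p_1\cdots p_n\neq 0$. Indeed, after substituting $y_2,\ldots,y_n$,
the remaining function $y_1-p_1$ becomes $-G/(p_2\cdots p_r)$. This also shows
that simple roots give nondegenerate solutions. Since $G$ is nonzero and has
degree at most $2n+1$, Theorem~\ref{teo:BK} gives $\Vol(W_{r,s})\leq 2n+1$. So,
it suffices to find a system \eqref{eq:system} with $2n+1$ nondegenerate
positive solutions.

Let $q_i(z)=(z-2i+1)(z-2i)$. For $0<t<1$, take
\[p_1=t^{-1}q_1(z),\qquad p_i=q_i(z)\ \ (2\leq i\leq r),\qquad
p_j=q_j(t^2z)\ \ (r<j\leq n).\]
Write $P=q_1\cdots q_r$ and $Q=q_{r+1}\cdots q_n$, with $Q=1$ if $s=0$. Then
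\[tG(z)=P(z)-t\,z^{2r+1}Q(t^2z).\]
As $t\rightarrow 0$, we have the following limits of polynomials in $u$:
\begin{align*}
t\,G(u)&\longrightarrow P(u),\\
t^{2r+1}G(t^{-1}u)&\longrightarrow u^{2r}\big(1-Q(0)u\big),\\
t^{4r+2}G(t^{-2}u)&\longrightarrow -u^{2r+1}Q(u).
\end{align*}
Note that $Q(0)>0$. The three limits have $2r$, $1$ and $2s$ simple positive
roots, respectively. Hence, for $t$ small, $G$ has $2r$ positive roots of order
$1$, one of order $t^{-1}$ and $2s$ of order $t^{-2}$. These $2n+1$ roots are
distinct, so they are simple.

It remains to check the signs of the $y_i$. The sets $\{p_i\leq 0\}$ are the
intervals $[2i-1,2i]$ for $i\leq r$ and $t^{-2}[2i-1,2i]$ for $i>r$. They are
pairwise disjoint. Let $z>0$ belong to one of them. Then one of the two terms
$p_1\cdots p_r$ and $z^{2r+1}p_{r+1}\cdots p_n$ is positive at $z$ and the other
is not, so $G(z)\neq 0$. It follows that all the $p_i$ are positive at every
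positive root of $G$. Thus, each of the $2n+1$ roots gives a nondegenerate
positive solution.
\end{proof}

\begin{theorem}\label{teo:counterexample}
For every $n\geq 1$, the maximally positive set $W_{n,0}\subseteq\Z^n$ satisfies
\[H(W_{n,0})\geq\frac{2n+1}{3}.\]
In particular, Conjecture~\ref{conj} is false in every dimension $n\geq 3$, and
it remains false if $2$ is replaced by any other constant.
\end{theorem}
\begin{proof}
Consider an affine relation of $W_{n,0}$, and let $c_0,c_1,c_2$ be its
coefficients at $1,z,z^2$. We have $y_1=z^{2n+1}/(y_2\cdots y_n)$. Looking at the
exponents of $y_2,\ldots,y_n$, we see that the coefficients at $w_1,\ldots,w_n$
are all equal to the same integer $j$. The exponent of $z$ gives
\[c_1+2c_2=-(2n+1)j.\]
If $j=0$, the relation is a multiple of $(c_0,c_1,c_2)=(1,-2,1)$. So, among any
two independent relations, one has $j\neq 0$. For that relation,
$3\max(|c_1|,|c_2|)\geq 2n+1$.
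\end{proof}

\begin{example}
For $n=3$, consider the system
\[\frac{z^7}{xy}=10^5(z-1)(z-2),\quad x=(z-3)(z-4),\quad y=(z-5)(z-6).\]
In the coordinates $(z,x,y)$, its support is
\[\{(0,0,0),\ (1,0,0),\ (2,0,0),\ (7,-1,-1),\ (0,1,0),\ (0,0,1)\}.\]
The convex hull is a tetrahedron of normalized volume $7$. The polynomial
\[G=10^5(z-1)(z-2)\cdots(z-6)-z^7\]
has signs $+,-,+,-,+,-,+,-$ at $0$, $1$, $5/2$, $3$, $9/2$, $5$, $7$, $+\infty$.
It is negative on $[1,2]\cup[3,4]\cup[5,6]$. Hence, the seven complex solutions
of the system are positive. The relations are generated by
\[(1,-2,1,0,0,0)\quad\text{and}\quad(1,-1,-3,1,1,1),\]
and the height of the support is $3$.
\end{example}

\begin{remark}
For $n\geq 2$, the polytope $\conv(W_{n,0})$ is the simplex with vertices
$0,w_1,\ldots,w_n$. The exponents of $z$ and $z^2$ lie in its interior, on the
segment from $0$ to the barycenter of the opposite facet. The stellar
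subdivisions at $z^2$ and then at $z$ produce $2n+1$ simplices, which must be
unimodular. So, the conjecture fails even for sets with a regular unimodular
triangulation.
\end{remark}

We now show that maximal positivity does not require such a triangulation. Recall
that a lattice polytope $\Pi$ is \textbf{normal} if, for every $m\geq 1$, each
lattice point of $m\Pi$ is a sum of $m$ lattice points of $\Pi$. A polytope
covered by unimodular simplices is normal.

\begin{theorem}\label{teo:notnormal}
Let $r\geq 2$. The maximally positive set $W_{r,r}\subseteq\Z^{2r}$ consists of
all the lattice points of its convex hull $\Pi$, and $\Pi$ is not normal.
\end{theorem}
\begin{proof}
The total degree in $y_2,\ldots,y_n$ is an integer linear function of the
exponent. It is $0$ on $1,z,z^2$ and, since $r=s$, it is $1$ on
$y_1,\ldots,y_n$. So, a lattice point of $\Pi$ is either the exponent of one of
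$1,z,z^2$ or a point of the face $\Delta=\conv(w_1,\ldots,w_n)$.

The coordinates of a combination $\sum\lambda_iw_i$ are
\begin{equation}\label{eq:coordinates}
(2r+1)\lambda_1,\qquad \lambda_i-\lambda_1\ \ (2\leq i\leq r),\qquad
\lambda_j+\lambda_1\ \ (r<j\leq 2r).
\end{equation}
In particular, the $w_i$ are linearly independent. Take a lattice point of
$\Delta$, so that $\lambda_i\geq 0$ and $\sum\lambda_i=1$. If $0<\lambda_1<1$,
then \eqref{eq:coordinates} gives $\lambda_i\geq\lambda_1$ for $i\leq r$ and
$\lambda_j\geq 1-\lambda_1$ for $j>r$. Then $\sum\lambda_i\geq r\geq 2$, which is
a contradiction. Hence $\lambda_1$ is an integer, so are all the $\lambda_i$, and
the point is a vertex. This proves the first claim.

Now take $\lambda_i=1/(2r+1)$ for $i\leq r$ and $\lambda_j=2r/(2r+1)$ for $j>r$.
By \eqref{eq:coordinates}, this is a lattice point of $r\Delta$. If it were a sum
of $r$ lattice points of $\Pi$, all of them would lie in $\Delta$ and the
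$\lambda_i$ would be integers. So $\Pi$ is not normal.
\end{proof}

\section{Short Relations from Real Solutions}\label{sec:bounds}

In this section, $W$ is an arbitrary support. We show that its height can be
large only if the proportion $\theta(W)$ of real solutions is small.

\begin{definition}
Let $h:W\rightarrow\Z$ be a function that is not affine. The \textbf{lifting} of
$W$ by $h$ is
\[W_h=\{(w,h(w))\ |\ w\in W\}\subseteq\Z^{n+1}.\]
It affinely spans $\R^{n+1}$, and $\Vol(W_h)$ denotes its normalized volume in
dimension $n+1$.
\end{definition}

The next result is a single step of the Khovanskii--Rolle method
\cite{Khovanskii}, followed by Theorem~\ref{teo:BK}. Stopping after one step
avoids the growth of degrees that produces the factor $2^{\binom k2}$ in
\cite{BihanSottile}.

\begin{proposition}\label{prop:lifting}
For every function $h:W\rightarrow\Z$ that is not affine,
\[\rho(W)\leq 2(n+1)\Vol(W_h).\]
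\end{proposition}
\begin{proof}
After a translation, we may assume that $0\in W$ and $h(0)=0$. Take a system with
$\rho(W)$ nondegenerate real solutions. Let $X=(x_1,\ldots,x_n,u)$ and
\[F_i(X)=\sum_{w\in W}a_{iw}x^wu^{h(w)},\quad 1\leq i\leq n.\]
Consider the map $F=(F_1,\ldots,F_n)$ on $M=(\R^*)^n\times\R_{>0}$. By Sard's
theorem, we can make $0$ a regular value of $F$ by an arbitrarily small change of
the constant terms. This change preserves the nondegenerate solutions. Then
$\Gamma=F^{-1}(0)$ is a smooth analytic curve, closed in $M$. It meets $\{u=1\}$
transversally at $\rho(W)$ points, which we call marked.

For a smooth function $\varphi$ on $M$, let $J(\varphi)$ be the determinant of the
matrix of Euler derivatives $X_j\,\partial/\partial X_j$ of
$F_1,\ldots,F_n,\varphi$. The critical points of $\varphi|_\Gamma$ are the zeros
of $J(\varphi)$ on $\Gamma$. Let $\Pi_h=\conv(W_h)$ and fix a point $b$ in its
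interior. We use the two functions
\[\varphi_1=\ln u,\qquad \varphi_2=|X|^{-2b}\sum_{v\in W_h}X^{2v},\]
where $|X|^{-2b}=\prod_j|X_j|^{-2b_j}$. Euler derivatives do not enlarge the
support of a polynomial. So, $J_1=J(\varphi_1)$ is a Laurent polynomial with
exponents in $n\Pi_h$. Also,
\[X_j\frac{\partial\varphi_2}{\partial X_j}
=2|X|^{-2b}\sum_{v\in W_h}(v_j-b_j)X^{2v},\]
so $J_2=|X|^{2b}J(\varphi_2)$ is a Laurent polynomial with exponents in
$(n+2)\Pi_h$. Since $b$ is interior to $\Pi_h$, the sublevel sets of $\varphi_2$
in $M$ are compact.

Let $C$ be a component of $\Gamma$ with $m\geq 1$ marked points. By
transversality, $\varphi_1$ is not constant on $C$. If $C$ is a circle, then
$\varphi_1$ has at least $m$ critical points on it, by Rolle's theorem. If $C$ is
not compact, then $\varphi_1$ has at least $m-1$ critical points on it. In this
second case, $\varphi_2$ is unbounded on $C$ and attains a minimum there. In both
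cases, we obtain at least $m$ pairs $(p,l)$ such that $p\in C$, $J_l(p)=0$ and
$\varphi_l$ is not constant on $C$.

We claim that such a point $p$ is an isolated complex solution of
$F_1=\ldots=F_n=J_l=0$. Near $p$, the complex zeros of $F$ form a smooth complex
curve. If $p$ were not isolated, $J_l$ would vanish identically on this curve
near $p$. By analyticity it would vanish on $C$, and $\varphi_l$ would be
constant on $C$. This proves the claim.

By Theorem~\ref{teo:BK}, applied to $W_h$, there are at most $n\Vol(W_h)$ pairs
with $l=1$ and at most $(n+2)\Vol(W_h)$ pairs with $l=2$.
\end{proof}

It follows that an integer function on $W$ cannot be very close to an affine
function without being affine.

\begin{corollary}\label{cor:gap}
Let $h:W\rightarrow\Z$ be a function that is not affine, and let $\ell$ be a real
affine function. Then, in $\R^W$,
\[\|h-\ell\|_1\geq\frac{\theta(W)}{2(n+1)},\qquad
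\|h-\ell\|_\infty\geq\frac{\theta(W)}{4(n+1)^2}.\]
\end{corollary}
\begin{proof}
Let $g=h-\ell$. Subtracting $\ell$ from the last coordinate preserves volumes.
Hence,
\[\Vol(W_h)=(n+1)!\int_{\conv(W)}(\overline g-\underline g),\]
where the graphs of $\overline g$ and $\underline g$ are the upper and lower
boundaries of the convex hull of the points $(w,g(w))$. There is a triangulation
$T$ of $\conv(W)$, with vertices in $W$, such that $\overline g$ is affine on
each simplex and agrees with $g$ at the vertices. As in the construction of the
secondary polytope \cite[Chapter 7]{GKZ}, integration over each $n$-simplex
$\sigma$ gives
\[(n+1)!\int_{\conv(W)}\overline g
=\sum_{\sigma\in T}\Vol(\sigma)\sum_{w\text{ vertex of }\sigma}g(w).\]
Each inner sum is at most $\sum_{w\in W}\max(g(w),0)$, and also at most
$(n+1)\|g\|_\infty$. Applying the same argument to $-g$ and adding, we get
\[\Vol(W_h)\leq\Vol(W)\cdot\min\big(\|g\|_1,\ 2(n+1)\|g\|_\infty\big).\]
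We conclude by Proposition~\ref{prop:lifting}.
\end{proof}

By Remark~\ref{rem:dual}, this says that $\Lambda^*$ has no short nonzero vector.
We need two transference results to pass from $\Lambda^*$ to $\Lambda$.

\begin{theorem}[Banaszczyk \cite{Ban93}]\label{teo:transference}
Let $L$ be a lattice of full rank in a Euclidean space of dimension $k$. If every
nonzero vector of $L^*$ has length at least $\delta$, then $L$ contains $k$
linearly independent vectors of length at most $k/\delta$.
\end{theorem}

The second one uses the maximum norm on both sides and loses only a logarithm. It
is obtained by the Gaussian method of \cite{Ban93}, \cite{Ban95}. We include the
proof, since we need generators of a lattice that lies in a subspace.

\begin{lemma}\label{lem:gauss}
Let $\Lambda$ be a lattice that spans a subspace $E\subseteq\R^N$, and let
$\Lambda^*\subseteq E$ be its dual. Suppose that $\|y\|_\infty\geq\varepsilon>0$
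for all nonzero $y\in\Lambda^*$. Then $\Lambda$ is generated by its vectors $c$
with $\|c\|_\infty\leq\varepsilon^{-1}\ln(8N)$.
\end{lemma}
\begin{proof}
For a discrete set $S\subseteq E$, write
$\gamma(S)=\sum_{x\in S}e^{-\pi\|x\|_2^2}$. For any lattice $L$ spanning $E$ and
any $v\in E$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\frac{\gamma(L^*+v)}{\gamma(L^*)}
=\frac1{\gamma(L)}\sum_{x\in L}e^{-\pi\|x\|_2^2}\cos(2\pi\langle v,x\rangle).
\end{equation}
Exchanging $L$ and $L^*$, we see that $\gamma(L+v)\leq\gamma(L)$ for all $v$.

Let $\tau>0$ and let $e$ be the orthogonal projection to $E$ of one of the $2N$
vectors $\pm e_i$, where $e_1,\ldots,e_N$ is the standard basis. Then
$\|e\|_2\leq 1$ and
\[\sum_{x\in L+v}e^{-\pi\|x\|_2^2+2\pi\tau\langle x,e\rangle}
=e^{\pi\tau^2\|e\|_2^2}\,\gamma(L+v-\tau e)\leq e^{\pi\tau^2}\gamma(L).\]
So, the points of $L+v$ with $\langle x,e\rangle\geq\tau$ have total weight at
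most $e^{-\pi\tau^2}\gamma(L)$. Take $\tau^2=\ln(8N)/\pi$. Summing over the $2N$
choices of $e$, we get, for every $L$ and $v$,
\begin{equation}\label{eq:tail}
\gamma\big(\{x\in L+v\ |\ \|x\|_\infty\geq\tau\}\big)\leq\tfrac14\gamma(L).
\end{equation}

Now let $L=\frac{\varepsilon}{3\tau}\Lambda$. The nonzero vectors of $L^*$ have
maximum norm at least $3\tau$. Let $L'$ be the subgroup of $L$ generated by the
vectors with $\|x\|_\infty<\tau$, and suppose that $L'\neq L$. Then $L/L'$ has a
nontrivial character. That is, there is a vector $v\in E\setminus L^*$ with
$\langle v,L'\rangle\subseteq\Z$.

We may assume that every point of $L^*+v$ has maximum norm at least $\tau$.
Otherwise, after adding an element of $L^*$, we have $0<\|v\|_\infty<\tau$. We
then replace $v$ by an integer multiple with norm in $[\tau,2\tau)$, which is at
distance at least $\tau$ from all the points of $L^*$.

By \eqref{eq:tail}, applied to $L^*+v$, the left side of \eqref{eq:poisson} is at
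most $1/4$. On the right side, the cosine is $1$ whenever $\|x\|_\infty<\tau$. By
\eqref{eq:tail}, applied to $L$, this side is at least $3/4-1/4=1/2$. This
contradiction shows that $L'=L$. Hence, $\Lambda$ is generated by vectors of
maximum norm less than $3\tau^2/\varepsilon<\varepsilon^{-1}\ln(8N)$.
\end{proof}

We can now prove the corrected form of the conjecture. It applies, with
$\theta=1$, to all maximally real sets and, in particular, to all maximally
positive sets.

\begin{theorem}\label{teo:upper}
Let $W\subseteq\Z^n$ have $N=n+k+1$ points, and let $\theta=\theta(W)$.
\begin{enumerate}
\item The lattice $\Lambda$ is generated by relations $c$ with
\[\|c\|_\infty\leq 4(n+1)^2\ln(8N)/\theta.\]
In particular, $H(W)$ is at most this number.
\item $H(W)\leq 2k^{3/2}(n+1)/\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Remark~\ref{rem:dual} and Corollary~\ref{cor:gap}, the hypothesis of
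Lemma~\ref{lem:gauss} holds with $\varepsilon=\theta/(4(n+1)^2)$. This gives the
first claim.

For the second claim, consider the maximum norm on $E$. By the Hahn--Banach
theorem, the dual norm of the functional $\langle h,\cdot\rangle|_E$ is the
minimum of $\|h-\ell\|_1$ over $\ell\in E^\perp$. By Corollary~\ref{cor:gap},
every nonzero functional that is integral on $\Lambda$ has dual norm at least
$\theta/(2(n+1))$. By John's ellipsoid theorem, there is a Euclidean norm
$|\cdot|$ on $E$ with
\[\|x\|_\infty\leq|x|\leq\sqrt k\,\|x\|_\infty.\]
For this norm, the same functionals have length at least
$\delta=\theta/(2(n+1)\sqrt k)$. By Theorem~\ref{teo:transference}, there are $k$
independent relations with $\|c\|_\infty\leq|c|\leq k/\delta$.
\end{proof}

\begin{corollary}\label{cor:order}
Let $H(n,k)$ be the largest height of a maximally positive set of codimension $k$
in $\Z^n$. For all $n,k\geq 2$,
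\[\frac{2n-1}{3}\leq H(n,k)\leq
\min\Big(2k^{3/2}(n+1),\ 4(n+1)^2\ln\big(8(n+k+1)\big)\Big).\]
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{teo:upper}. For the lower bound, take the system
of Proposition~\ref{prop:maxpos} on $W_{n-1,0}$. Add a new variable $v$ and the
equation $(v-1)(v-2)\cdots(v-k+1)=0$. The new support has
$(n+2)+(k-1)=n+k+1$ points. Its convex hull is a pyramid of height $k-1$ over
$\conv(W_{n-1,0})$, so its normalized volume is $(k-1)(2n-1)$. This is also the
number of nondegenerate positive solutions. As in the proof of
Theorem~\ref{teo:counterexample}, every relation satisfies
$c_1+2c_2=-(2n-1)j$, and any $k$ independent relations include one with
$j\neq 0$.
\end{proof}

Our last application is a power saving in Kushnirenko's bound for real solutions.

\begin{theorem}\label{teo:saving}
If $W$ is primitive, then
\[\rho(W)\leq 4(n+1)^2\Vol(W)^{1-1/k}.\]
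In particular, a maximally positive system with $n+k+1$ monomials has at most
$(2n+2)^{2k}$ solutions.
\end{theorem}
\begin{proof}
Let $B$ be an $N\times k$ matrix whose columns are a basis of $\Lambda$, and let
$\varepsilon=\theta(W)/(4(n+1)^2)$. By Remark~\ref{rem:dual}, the map
$g\mapsto B^Tg$ sends $\Z^W$ onto $\Z^k$, and its kernel in $\R^W$ consists of the
affine functions. By Corollary~\ref{cor:gap}, the image of the open cube
$(-\varepsilon,\varepsilon)^W$ contains no nonzero point of $\Z^k$. This image is
the interior of a zonotope of volume $(2\varepsilon)^k\sum_I|\det B_I|$, where
$I$ runs over the sets of $k$ rows. By Minkowski's theorem,
\[\sum_I|\det B_I|\leq\varepsilon^{-k}.\]
Since $W$ is primitive, $B$ and the matrix with columns $(1,w)$ form an exact
sequence $0\rightarrow\Z^k\rightarrow\Z^W\rightarrow\Z^{n+1}\rightarrow 0$. So,
their complementary maximal minors agree up to sign. That is,
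$|\det B_I|=\Vol(W\setminus I)$. The simplices $\conv(W\setminus I)$ cover
$\conv(W)$, hence $\Vol(W)\leq\varepsilon^{-k}$. This is the stated inequality.
The last claim follows from Lemma~\ref{lem:primitive}, with $\theta(W)=1$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:order} determines the order of $H(n,k)$ for each fixed
$k\geq 2$, while $H(n,1)\leq 2$ by \cite{Bihan}. When $k$ grows with $n$, a gap
remains between $n$ and $n^2\log(n+k)$. We do not know if the logarithm can be
removed, nor if Conjecture~\ref{conj} holds for $n=2$.
\end{remark}

\end{document}
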